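\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\def\e{\varepsilon}
\def\P{\mathbb P}
\def\E{\mathbb E}
\def\R{\mathbb R}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem*{thmA}{Theorem A}

\begin{document}

\title{\bf On the discrepancy of random walks modulo one:\\ a martingale proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $S_k$ be the partial sums of independent, identically distributed real random variables, and let $\psi(k)$ be the Kolmogorov distance of the fractional part $\{S_k\}$ from the uniform distribution. For $\psi(k)\ll k^{-(1+\delta)}$, Berkes and Borda established the central limit theorem and the law of the iterated logarithm for $\sum_{k\le N} f(S_k)$ with $f$ of bounded variation. They also obtained functional forms of both for the empirical distribution function of $\{S_k\}$, and hence the precise asymptotics of the discrepancy. We give a short proof of all these results, which needs only $\sum_k\psi(k)<\infty$. Coupling and blocking are replaced by two martingales, one additive and one multiplicative, built from a bounded solution of the Poisson equation.
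\end{abstract}

\noindent\textbf{MSC2020:} 11K38, 60F17, 60G42, 60G50

\medskip

\noindent\textbf{Keywords:} random walk, discrepancy, Poisson equation, martingale, functional central limit theorem, functional law of the iterated logarithm

\section{Introduction}

Let $X_1,X_2,\ldots$ be independent, identically distributed real random variables, with partial sums $S_0=0$ and $S_k=X_1+\cdots+X_k$. The distribution of the fractional parts $\{S_1\},\ldots,\{S_N\}$ is described by
\[ F_N(t)=\frac1N\sum_{k=1}^N I_{[0,t)}(\{S_k\}),\qquad 0\le t\le 1 . \]
Their discrepancy is $D_N=\sup_{0\le s<t\le1}|F_N(t)-F_N(s)-(t-s)|$, and their $L^p$-discrepancy $D_N^{(p)}$ is the $L^p([0,1])$-norm of $F_N(t)-t$. We study these quantities under an assumption on
\[ \psi(k)=\sup_{0\le t\le 1}|\P(\{S_k\}\le t)-t| . \]

Schatte \cite{S1}, \cite{S2} introduced a coupling method for this problem, and obtained the law of the iterated logarithm (LIL) for $D_N$ when $\psi(k)\ll k^{-(5/2+\delta)}$ with some $\delta>0$. Berkes and Borda \cite{BB2} lowered the requirement to $\psi(k)\ll k^{-(1+\delta)}$, and proved a functional central limit theorem (CLT) and a functional LIL for $F_N$. Their motivation came from random subsequences of $\{n\alpha\}$: if the steps are integer multiples of an irrational of strong Diophantine type $\gamma$, and have tails of index $\beta$, then their hypothesis holds for $\beta\gamma<1$; see \cite{BB1}, \cite{BB2}. Borda \cite{BO} adapted the coupling method to compact groups, treating a single H\"older test function under a summable rate in the Wasserstein metric. For stationary sequences, Dedecker, Merlev\`ede and Rio \cite{DMR} derived both functional theorems from a strong approximation by a Kiefer process, for dependence coefficients of order $k^{-(1+\delta)}$.

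The purpose of this paper is to give a short proof of the three theorems of \cite{BB2}. Our only hypothesis, weaker than the one made there, is
\begin{equation}\label{hyp}
\Psi:=\sum_{k=1}^\infty\psi(k)<\infty .
\end{equation}
Whether \eqref{hyp} can be relaxed further is not addressed here.

Some notation is needed for the statements. We write $\mathcal F$ for the space of real $1$-periodic functions $f$ with $\int_0^1 f=0$ whose total variation $V(f)$ on $[0,1]$ is finite. With $U$ uniform on $[0,1)$ and independent of the walk, define for $f,g\in\mathcal F$
\begin{equation}\label{C}
C(f,g)=\E f(U)g(U)+\sum_{k=1}^\infty\E f(U)g(U+S_k)+\sum_{k=1}^\infty\E g(U)f(U+S_k),
\end{equation}
and put $A_N(f)=\sum_{k=1}^N f(S_k)$.

\begin{thm}\label{thm1}
Under \eqref{hyp}, both series in \eqref{C} converge absolutely and define a symmetric, positive semidefinite bilinear form on $\mathcal F$. For $f\in\mathcal F$ the number $\sigma=\sqrt{C(f,f)}$ vanishes precisely when $f=0$ a.e., and
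\[ \frac{A_N(f)}{\sqrt N}\overset{d}{\longrightarrow}\mathcal N(0,\sigma^2),\qquad
\limsup_{N\to\infty}\frac{A_N(f)}{\sqrt{2N\log\log N}}=\sigma\quad\text{a.s.} \]
\end{thm}

\noindent Here $\mathcal N(0,0)$ is the point mass at $0$.

For $J=[s,t)\subseteq[0,1)$ let $f_J(x)=I_J(\{x\})-(t-s)$. We abbreviate $f_t=f_{[0,t)}$, so that $A_N(f_t)=N(F_N(t)-t)$, and set $\Gamma(s,t)=C(f_s,f_t)$.

\begin{thm}\label{thm2}
Under \eqref{hyp}, $\Gamma$ is a continuous, symmetric, positive semidefinite kernel on $[0,1]^2$. The processes $K_N(t)=\sqrt N(F_N(t)-t)$ converge weakly in the Skorohod space $D[0,1]$ to a centered Gaussian process $K$ with covariance $\Gamma$ and continuous paths.
\end{thm}

\noindent By the continuous mapping theorem,
\[ \sqrt N D_N\overset{d}{\longrightarrow}\sup_{s<t}|K(t)-K(s)|,\qquad
\sqrt N D_N^{(p)}\overset{d}{\longrightarrow}\|K\|_p\quad(1\le p\le\infty). \]
Since $F_N$ is left continuous, $D[0,1]$ is understood in its left continuous version. The jumps of the normalized processes tend to zero by Lemma \ref{chain} below, so the right continuous convention leads to the same theorems.

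Let $B(\Gamma)$ be the closed unit ball of the Hilbert space with reproducing kernel $\Gamma$.

\begin{thm}\label{thm3}
Under \eqref{hyp}, almost surely the functions
\[ Y_N(t)=\frac{N(F_N(t)-t)}{\sqrt{2N\log\log N}},\qquad N\ge3, \]
form a relatively compact sequence whose set of limit points is $B(\Gamma)$. This holds both in the supremum norm and in the topology of $D[0,1]$.
\end{thm}

\noindent In particular, almost surely,
\[ \begin{split}
\limsup_{N\to\infty}\frac{ND_N}{\sqrt{2N\log\log N}}&=\max_{y\in B(\Gamma)}\sup_{s<t}|y(t)-y(s)|,\\
\limsup_{N\to\infty}\frac{ND_N^{(p)}}{\sqrt{2N\log\log N}}&=\max_{y\in B(\Gamma)}\|y\|_p\quad(1\le p\le\infty).
\end{split} \]

The proof in \cite{BB2} cuts the sums into blocks, perturbs the blocks to make them independent, estimates the error of the perturbation, and then chains in both space and time. We use instead that, under \eqref{hyp}, the Poisson equation of the walk has a bounded solution at every point. This makes $A_N(f)$ a martingale up to a bounded error, and leads to Theorem \ref{thm1}. The main step is Lemma \ref{exp}, where the same solution yields a positive martingale and hence a maximal Bernstein inequality for the number of visits to an interval. The inequality has no polynomial error term, so a single union bound gives the equicontinuity needed in both functional theorems. Finally, the limit set in Theorem \ref{thm3} is read off from the scalar LIL.

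The individual devices are classical. The additive martingale is that of Gordin and Lif\v sic \cite{GL}; it was applied to walks on tori by Boyer \cite{BY} and by Czudek and Dolgopyat \cite{CD}. The multiplicative martingale is of the type used by Donsker and Varadhan \cite{DV}; see also Cerf \cite{CE}. For symmetric Markov processes, Gao, Guillin and Wu \cite{GGW} obtained Bernstein inequalities from the Poisson equation by a different route. Dyadic chaining is used as in Philipp \cite{PH} and \cite{BB2}, and the identification of the limit set follows ideas of Finkelstein \cite{F} and Kuelbs \cite{KU}. Apart from textbook facts, we quote only the CLT and the LIL for real martingales with bounded differences (Theorem A in Section \ref{sec1}). No result of \cite{BB2} is used.

From now on \eqref{hyp} is in force, and implied constants depend only on $\Psi$. Integrals without limits and the norms $\|\cdot\|_p$ refer to $[0,1]$. Martingales are taken with respect to $\mathcal A_k=\sigma(X_1,\ldots,X_k)$.

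\section{The Poisson equation and the variance}

For a bounded, $1$-periodic Borel function $f$ let $Pf(x)=\E f(x+X_1)$. Then $P^kf(x)=\E f(x+S_k)$ and $\E(f(S_k)\mid\mathcal A_{k-1})=Pf(S_{k-1})$. The operator $P$ preserves the integral, and increases neither the supremum norm nor the total variation.

We recall Koksma's inequality: for any $h$ of bounded variation on $[0,1]$,
\begin{equation}\label{koksma}
\Big|\E h(\{S_k\})-\int h\Big|\le V(h)\psi(k).
\end{equation}
Indeed, for the indicator of $(t,1]$ or $[t,1]$ the left hand side is at most $\psi(k)$. A nondecreasing $h$ equals $h(0)+\int_{h(0)}^{h(1)}I_{\{h>s\}}\,\mathrm ds$, and each $\{h>s\}$ is such an interval, so \eqref{koksma} holds for $h$. The Jordan decomposition gives the general case.

\begin{lem}\label{poisson}
For $f\in\mathcal F$ the series $Gf=\sum_{k=1}^\infty P^kf$ converges uniformly, and at every point
\[ |Gf|\le\Psi V(f),\qquad P(f+Gf)=Gf . \]
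\end{lem}

\begin{proof}
By periodicity $h(y)=f(x+y)$ has integral $0$ and variation $V(f)$. Thus \eqref{koksma} gives $|P^kf(x)|\le V(f)\psi(k)$ for all $x$. Sum over $k$, and apply $P$ term by term.
\end{proof}

\begin{lem}\label{variance}
The assertions on $C$ in Theorem \ref{thm1} and on $\Gamma$ in Theorem \ref{thm2} hold. Moreover, if $f\in\mathcal F$ and $w=f+Gf$, then
\begin{equation}\label{var}
C(f,f)=\|w\|_2^2-\|Pw\|_2^2\ll V(f)\|f\|_1 .
\end{equation}
\end{lem}

\begin{proof}
We have $|\E f(U)g(U+S_k)|=|\int fP^kg|\le\|f\|_1V(g)\psi(k)$. Hence the series in \eqref{C} converge absolutely, and $C(f,g)=\int(fg+f\,Gg+g\,Gf)$ is symmetric and bilinear. Now $C(f,f)=\int f(f+2Gf)$, and \eqref{var} follows from $Pw=Gf$, $|f|\le V(f)$ and $|Gf|\le \Psi V(f)$.

The operator $P$ multiplies the $m$th Fourier coefficient by $\varphi_m=\E e^{2\pi imX_1}$. For $m\ne0$ we have $\varphi_m^k=\E e^{2\pi imS_k}\to0$ by \eqref{koksma}, so $|\varphi_m|<1$. Parseval's formula turns \eqref{var} into
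\[ C(f,f)=\sum_{m\ne0}(1-|\varphi_m|^2)|\hat w(m)|^2\ge0 . \]
If this vanishes, then $w$ is a.e.\ constant, and $f=w-Pw=0$ a.e. The converse is clear from \eqref{var}.

Symmetry and positive semidefiniteness pass from $C$ to $\Gamma$. Since $V(f_{[s,t)})\le2$ and $\|f_{[s,t)}\|_1\le2(t-s)$, we also get
\begin{equation}\label{cont}
C(f_t-f_s,f_t-f_s)\ll|t-s| ,
\end{equation}
and $\Gamma$ is continuous by the Cauchy--Schwarz inequality.
\end{proof}

\section{An exponential bound}

\begin{lem}\label{exp}
Let $J=[s,t)\subseteq[0,1)$ have length $p>0$, and let $N\ge1$, $r\ge1$. Outside an event of probability at most $2e^{-r}$,
\[ \max_{n\le N}|A_n(f_J)|\ll\sqrt{Npr}+r . \]
\end{lem}

\begin{proof}
Write $A_n=A_n(f_J)$ and $I(x)=I_J(\{x\})$, so that $f_J=I-p$. Let $b=2\Psi+1$, take a real $\theta$ with $|\theta|\le1/(4b)$, and put $u=1+\theta Gf_J$. By Lemma \ref{poisson},
\[ P(u+\theta I)=u+\theta p,\qquad |u+\theta y-1|\le b|\theta|\le\tfrac14\quad(0\le y\le1). \]
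Consequently
\[ Z_n=\prod_{k=1}^n\frac{u(S_k)+\theta I(S_k)}{u(S_{k-1})+\theta p} \]
is a positive martingale with $Z_0=1$. By Doob's maximal inequality, $\log Z_n\le r$ for all $n\le N$, outside an event of probability at most $e^{-r}$.

The derivative of $\log(u+\theta y)$ in $y\in[0,1]$ differs from $\theta$ by at most $2b\theta^2$, whence
\[ |\log(u+\theta y)-\log u-\theta y|\le2b\theta^2y\qquad(0\le y\le 1). \]
Use this with $y=I(S_k)$ in the numerators of $Z_n$, and with $y=p$ in the denominators. The terms $\log u$ telescope to $\log(u(S_n)/u(0))\ge-1$, and the values of $y$ add up to $A_n+2np$. Therefore
\[ \log Z_n\ge\theta A_n-2b\theta^2(A_n+2np)-1 . \]
If $\theta A_n\ge0$ and $n\le N$, the right hand side is at least $\frac12|\theta A_n|-4b\theta^2Np-1$.

Now take $0<\theta\le1/(4b)$ and apply the above to both $\theta$ and $-\theta$. Outside an event of probability at most $2e^{-r}$ we obtain
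\[ \max_{n\le N}|A_n|\le\frac{2(r+1)}{\theta}+8b\theta Np . \]
It remains to choose $\theta=\min\{1/(4b),\sqrt{r/(Np)}\}$.
\end{proof}

\section{Chaining}

\begin{lem}\label{chain}
Let $N\ge3$ and $r\ge1$. Outside an event of probability at most $8e^{-r}$, for all $n\le N$ and all $0\le s<t\le1$,
\[ |A_n(f_t)-A_n(f_s)|\ll(t-s)^{1/3}\sqrt{Nr}+r\log^2N . \]
\end{lem}

\begin{proof}
Let $H=\lceil\log_2N\rceil$. For $0\le h\le H$ apply Lemma \ref{exp}, with $r+h$ in place of $r$, to each of the $2^h$ dyadic intervals $J=[(j-1)2^{-h},j2^{-h})$. The exceptional events have total probability at most $2e^{-r}\sum_{h\ge0}(2/e)^h\le8e^{-r}$. Outside them, for all these $J$ and all $n\le N$,
\begin{equation}\label{dyadic}
|A_n(f_J)|\ll\sqrt{N2^{-h}(r+h)}+r+h\ll2^{-h/3}\sqrt{Nr}+r\log N .
\end{equation}
If $J$ is dyadic of length $2^{-H}\le1/N$ and $J'$ is a subinterval of $J$, then $-1\le A_n(f_{J'})\le A_n(f_J)+1$. The first bound in \eqref{dyadic} thus gives $|A_n(f_{J'})|\ll r\log N$.

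The maximal dyadic subintervals of $[s,t)$ of length at least $2^{-H}$ are disjoint, and there are at most two of each length. They cover $[s,t)$ except for at most two pieces $J'$ as above. Since $f_J$ is additive in $J$, the claim follows by summing \eqref{dyadic} over those $h\le H$ for which $2^{-h}\le t-s$.
\end{proof}

Take $N=2^j$ and $r=2\log j$, $j\ge2$, in Lemma \ref{chain}. The exceptional probabilities are at most $8j^{-2}$. By the Borel--Cantelli lemma, almost surely, for all large $N$,
\begin{equation}\label{equi}
|Y_N(t)-Y_N(s)|\ll|t-s|^{1/3}+N^{-1/3}\qquad(s,t\in[0,1]).
\end{equation}
In particular $D_N\to0$ a.s., that is, the sequence $\{S_k\}$ is almost surely equidistributed.

\section{Proof of Theorem \ref{thm1}}\label{sec1}

We use the following classical result. The first assertion is a special case of \cite[Corollary 3.1]{HH}, and the second of Stout's LIL \cite{ST}.

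\begin{thmA}
Let $M_N=d_1+\cdots+d_N$ be a real martingale with mean zero and uniformly bounded differences. Suppose that $N^{-1}\sum_{k=1}^N\E(d_k^2\mid\mathcal A_{k-1})\to\sigma^2$ a.s.\ for a constant $\sigma>0$. Then $M_N/\sqrt N\overset{d}{\longrightarrow}\mathcal N(0,\sigma^2)$, and $\limsup_{N\to\infty}M_N/\sqrt{2N\log\log N}=\sigma$ a.s.
\end{thmA}

In view of Lemma \ref{variance}, only the two limit relations remain to be shown. If $\sigma=0$, then $f=0$ a.e., and \eqref{koksma} applied to $|f|$ gives $\E\sum_k|f(S_k)|\le\Psi V(f)$. Then $A_N(f)$ is a.s.\ bounded, and both relations hold.

Let $\sigma>0$ and $w=f+Gf$. The variables $d_k=w(S_k)-Pw(S_{k-1})$ are uniformly bounded martingale differences. As $f=w-Pw$,
\[ A_N(f)=\sum_{k=1}^Nd_k+Pw(0)-Pw(S_N), \]
and the last two terms are bounded. Further, $\E(d_k^2\mid\mathcal A_{k-1})=v(S_{k-1})$, where $v=P(w^2)-(Pw)^2$ satisfies $\int v=\sigma^2$ by \eqref{var}.

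The uniform limits of periodic functions of bounded variation form an algebra which contains $w$ and is mapped into itself by $P$. So $v$ is such a limit, and in particular it is Riemann integrable. Equidistribution now gives $N^{-1}\sum_{k=1}^Nv(S_{k-1})\to\sigma^2$ a.s., and Theorem A applies. \qed

\section{Proof of Theorem \ref{thm2}}

A linear combination $\sum_ic_iK_N(t_i)$ equals $A_N(f)/\sqrt N$ with $f=\sum_ic_if_{t_i}$. By Theorem \ref{thm1} it is asymptotically centered normal with variance $\sum_{i,j}c_ic_j\Gamma(t_i,t_j)$. The Cram\'er--Wold theorem gives the convergence of the finite dimensional distributions.

By Lemma \ref{chain}, with probability at least $1-8e^{-r}$,
\[ \sup_{|t-s|\le\Delta}|K_N(t)-K_N(s)|\ll\Delta^{1/3}\sqrt r+rN^{-1/2}\log^2N . \]
Since $r$ may be taken arbitrarily large, for every $\e>0$ we have
\[ \lim_{\Delta\to0}\limsup_{N\to\infty}\P\Big(\sup_{|t-s|\le\Delta}|K_N(t)-K_N(s)|>\e\Big)=0 . \]
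Together with $K_N(0)=0$, this is the standard sufficient condition for $K_N$ to be tight in $D[0,1]$ with all weak limits continuous \cite[Theorem 15.5]{BIL}. The finite dimensional distributions identify the limit. \qed

\section{Proof of Theorem \ref{thm3}}

The step functions $f_t$, $0<t<1$, jump at different points of $(0,1)$, so no nontrivial linear combination of them vanishes a.e. By Lemma \ref{variance}, $C$ is an inner product on their span, and the completion is an infinite dimensional Hilbert space $\mathcal H$. We denote its inner product and norm by $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$. For $\xi\in\mathcal H$ let
\[ y_\xi(t)=\langle f_t,\xi\rangle,\qquad0\le t\le1 . \]
By \eqref{cont}, $y_\xi$ is continuous and $\|y_\xi\|_\infty\ll\|\xi\|$. The map $\xi\mapsto y_\xi$ is linear and injective, and it sends $f_t$ to $\Gamma(\cdot,t)$. Its image, with the inner product of $\mathcal H$, therefore has reproducing kernel $\Gamma$, and
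\[ B(\Gamma)=\{y_\xi:\|\xi\|\le1\}. \]

Let $Q$ be the set of rational linear combinations of the $f_t$ with rational $t$. It is countable, and dense in $\mathcal H$ by \eqref{cont}. Put $L_N(f)=A_N(f)/\sqrt{2N\log\log N}$, so that $Y_N(t)=L_N(f_t)$. With probability $1$ both \eqref{equi} and, by Theorem \ref{thm1},
\begin{equation}\label{scalar}
\limsup_{N\to\infty}L_N(f)=\|f\|\qquad\text{for all }f\in Q
\end{equation}
hold. Fix such an outcome; the rest of the argument is deterministic.

By \eqref{equi}, $Y_N(0)=0$ and the Arzel\`a--Ascoli diagonal argument, every subsequence of $Y_N$ has a uniformly convergent subsequence. The set $\mathcal L$ of uniform limit points is closed, and its elements satisfy $y(0)=0$ and $|y(t)-y(s)|\ll|t-s|^{1/3}$. Thus $\mathcal L$ is compact in $C[0,1]$. As uniform convergence implies convergence in $D[0,1]$, the sequence is relatively compact there too, with the same limit points. We have to show that $\mathcal L=B(\Gamma)$.

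Suppose that $Y_{N_j}\to y$ uniformly. Then $\lim_jL_{N_j}(f)$ exists for all $f\in Q$ and is linear over the rationals. By \eqref{scalar} for $\pm f$, its absolute value is at most $\|f\|$. The Riesz representation theorem provides $\xi\in\mathcal H$ with
\begin{equation}\label{riesz}
\|\xi\|\le1,\qquad\lim_{j\to\infty}L_{N_j}(f)=\langle f,\xi\rangle\quad(f\in Q).
\end{equation}
So $y=y_\xi$ at rational points, and by continuity everywhere. This proves $\mathcal L\subseteq B(\Gamma)$.

Next, let $0\ne f\in Q$. By \eqref{scalar} we can choose $N_j$ so that $L_{N_j}(f)\to\|f\|$ and $Y_{N_j}$ converges uniformly. The vector $\xi$ in \eqref{riesz} then satisfies $\langle f,\xi\rangle=\|f\|$, which forces $\xi=f/\|f\|$. Such vectors are dense in the unit sphere of $\mathcal H$, and $\mathcal L$ is closed. Hence $y_\xi\in\mathcal L$ whenever $\|\xi\|=1$.

Finally, let $\|\xi\|<1$, and choose an orthonormal sequence $e_1,e_2,\ldots$ orthogonal to $\xi$. The vectors $\xi_n=\xi+(1-\|\xi\|^2)^{1/2}e_n$ have norm $1$, so $y_{\xi_n}\in\mathcal L$. By Bessel's inequality $y_{\xi_n}\to y_\xi$ pointwise, and the compactness of $\mathcal L$ gives $y_\xi\in\mathcal L$. \qed

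\end{document}
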